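# The largest index of a Calabi-Yau complete intersection

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *klt Calabi-Yau pair* is a complex projective klt pair $(X,D)$ with $K_X+D\sim_{\mathbb Q}0$. Its *index* is the least $m>0$ such that $m(K_X+D)\sim 0$. We consider pairs with *standard* coefficients, meaning coefficients $1-1/k$ with $k$ a positive integer. OpenAI recently proved that their index is bounded in each dimension [OAI]; see also Hu-Liu-Shen [HLS]. That leaves the problem of finding the bound.

Define Sylvester's sequence by $s_0=2$ and $s_{n+1}=s_n(s_n-1)+1$, and put
$$M_n=(s_n-1)(2s_n-3).$$
For $n=1,2,3,4$, these numbers are $6$, $66$, $3486$, $6521466$. Esser, Totaro and Wang constructed a pair of dimension $n$ and index $M_n$, and they predicted that it cannot be beaten.

**Conjecture 1.1** ([ETW, Conjecture 3.4]). *A klt Calabi-Yau pair of dimension $n$ with standard coefficients has index at most $M_n$.*

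They proved this for $n\le 2$. Their example, like their other extreme pairs, is a finite quotient of a weighted projective hypersurface. Our main result proves the conjecture for all finite quotients of weighted complete intersections. The dimension, the codimension and the group are arbitrary, and the equations need not be quasi-smooth or general.

**Theorem 1.2** (Corollary 4.2). *Let $(X,D)$ be a klt Calabi-Yau pair of dimension $n$ which is the quotient of a weighted complete intersection by a finite group, in the sense of Definition 2.1. Then the index of $(X,D)$ is at most $M_n$. This is sharp for every $n$.*

For example, a terminal 4-fold obtained from a complete intersection by the method of [ETW, Corollary 4.1] has index at most $3486$. The extreme pair can also be described as a boundary on a weighted projective space. The theorem covers all such boundaries, with any number of components.

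**Corollary 1.3.** *Conjecture 1.1 holds whenever $X$ is a weighted projective space or a fake weighted projective space.*

The proof also determines the largest abelian group of symmetries.

**Theorem 1.4** (Corollary 4.2). *For $n\ge3$, a finite abelian group of graded automorphisms of a klt Calabi-Yau weighted complete intersection $n$-fold acts through a group of order at most $2(s_n-1)^2$. This is sharp.*

Next, we drop all assumptions on the equations and consider smooth varieties of Picard number 1. These are not known to form a bounded family. We find the order of growth of the index for their quotients, and it is far from doubly exponential.

**Theorem 1.5** (Theorem 5.1). *There is an absolute constant $C$ with the following property. Let $Y$ be a simply connected smooth projective $n$-fold with trivial canonical bundle and Picard number 1. Then every automorphism of $Y$ acts on $H^0(Y,K_Y)$ with order at most $n^{Cn}$. The order $(n+1)^{n+1}$ occurs for every $n\ge 3$.*

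In particular, the finite quotients of these manifolds satisfy Conjecture 1.1 in all sufficiently large dimensions. We do not prove the conjecture for arbitrary pairs, and it remains open for each $n\geq 3$.

The closest earlier results to Theorems 1.2 and 1.4 concern lattice polytopes. Averkov-Krümpelmann-Nill [AKN] and Balletti-Kasprzyk-Nill [BKN] proved sharp volume bounds of the form $2(s_n-1)^2$. Haidong Liu [Liu] studied the bound $M_n$ for the Fano index of a weighted projective space. The hypersurface case of our theorems is close to these results, via the Newton polytope of the equation. The new difficulty is to handle several equations without losing any constant. We do that with a single inequality, Proposition 3.1, which involves neither the dimension nor the codimension. Its proof plays a bound on sums against a bound on products, an idea from Soundararajan's proof of Curtiss's theorem on Egyptian fractions [Sou].

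For Theorem 1.5, we compare jets at a general point of $Y\times Y$ with vanishing along the diagonal. That method comes from OpenAI's work on nonvanishing and the index conjecture; see the survey [Jet] and the introduction to [HLS]. We make it effective by applying Kempf's instability theorem to a Wronskian.

## 2. Notation and background

All varieties are over $\mathbb C$. Write $x_+=\max(x,0)$ and $u_k=s_k-1$. Then
$$u_k=s_0\cdots s_{k-1},\qquad \frac1{s_0}+\cdots+\frac1{s_{k-1}}=1-\frac1{u_k},\qquad M_n=u_n(2u_n-1).$$
For $\theta>0$, define
$$S(\theta)=\sum_{i\ge0}\Big(\frac1{s_i}-\theta\Big)_+,\qquad S_k(\theta)=\sum_{i=0}^{k-1}\Big(\frac1{s_i}-\theta\Big)_+ .$$
These are convex functions. We have $S(\theta)\ge S_k(\theta)\ge 1-1/u_k-k\theta$. The first inequality is an equality for $\theta\ge1/s_k$, and the second is an equality for $\theta\le 1/s_{k-1}$.

We pass from such sums to products by the identity
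$$\log\frac a\tau=\frac a\tau-1-\int_\tau^\infty\frac{(a-\theta)_+}{\theta^2}\,d\theta\qquad(0<\tau\le a).\tag{2.1}$$

**Definition 2.1.** Let $R=\mathbb C[x_1,\dots,x_N]/(f_1,\dots,f_c)$ be a positively graded complete intersection of dimension $n+1\ge2$. Assume that the degrees of the $f_b$ and the weights of the $x_j$ have the same sum, and that $W=\operatorname{Spec}R$ is klt outside the origin. We call $W$ a *Calabi-Yau cone*.

Let $G$ be a finite group of graded automorphisms of $R$, and let $\widetilde G\subset \operatorname{Aut}(W)$ be generated by $G$ and $\mathbb C^*$. The *quotient pair* $(X,D)$ has $X=(W-0)/\widetilde G$. The coefficient of $D$ is $1-1/k$ along a divisor whose generic stabilizer has order $k$.

The canonical module of $R$ is generated by the residue $\omega$ of $dx_1\cdots dx_N/(f_1\cdots f_c)$, which has degree zero. The sections of $m(K_X+D)$ are the $\widetilde G$-invariant sections of $mK_W$. So $(X,D)$ is a klt Calabi-Yau pair of dimension $n$, and its index is the order of the character by which $G$ acts on $\omega$.

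For example, let $(X,\sum(1-1/k_i)D_i)$ be a klt Calabi-Yau pair on a fake weighted projective space, with $D_i=\{g_i=0\}$ in Cox coordinates. It is a quotient pair of the cone $\{z_i^{k_i}=g_i\text{ for all }i\}$. Thus Theorem 1.2 implies Corollary 1.3.

We will only use the sets of exponents that occur in the equations.

**Definition 2.2.** A *Calabi-Yau system* of dimension $n$ consists of finite sets $P_1,\dots,P_c\subset\mathbb Z_{\ge0}^N$, where $N=n+1+c$, and a vector $w\in\mathbb Q_{>0}^N$, such that:

(a) $\langle m,w\rangle$ takes a constant value $d_b$ on $P_b$, and $\sum_jw_j=\sum_bd_b$;

(b) each element of each $P_b$ has coordinate sum at least 2;

(c) the function $A(\nu)=\sum_j\nu_j-\sum_b\min_{m\in P_b}\langle m,\nu\rangle$ is positive on $\mathbb R^N-\mathbb Rw$;

(d) for any $k$ of the sets $P_b$, their differences span a space of dimension at least $k$.

Here a *difference* of $P_b$ means a vector $m-m'$ with $m,m'\in P_b$.

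If $\nu$ is orthogonal to all differences, then $A(-\nu)=-A(\nu)$. So (c) implies that the differences span $w^\perp$. Hence the group
$$\Gamma=(\mathbb Z^N\cap w^\perp)/\langle\text{differences}\rangle$$
is finite. For equations with exponent sets $P_b$, consider the diagonal matrices that preserve each equation up to a scalar. Then $\Gamma$ is the character group of this group modulo $\mathbb C^*$. The form $\omega$ transforms by an element of $\Gamma$.

**Lemma 2.3.** *Let a finite abelian group $G$ act on a Calabi-Yau cone $W$ by graded automorphisms. Then $W$ has a presentation whose variables and equations are eigenvectors for $G$ and whose exponent sets form a Calabi-Yau system.*

*Proof.* Take a minimal presentation by homogeneous eigenvectors. Then (a) and (b) hold, and no variable vanishes on $W$. The variety $W$ is normal and connected, hence irreducible, and so it meets the torus. Any $k$ of the equations therefore cut out a nonempty subset of the torus of codimension $k$. This subset is invariant under the subtorus annihilated by their differences. That gives (d).

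Next, $W$ is lc at the origin. Indeed, its weighted blow-up is covered by finite quotients of the varieties $(W\cap\{x_j=1\})\times\mathbb A^1$. The first factor is klt, and $\omega$ pulls back to a volume form on it times $dt/t$.

By inversion of adjunction [Kaw], applied to one equation at a time, the pair $(\mathbb A^N,\sum\operatorname{div}f_b)$ is lc near $W$. (The partial intersections are normal near $W$, because $W$ is normal.) For $\nu\ge0$, the number $A(\nu)$ is the log discrepancy of a monomial valuation for this pair. Since $A(\nu+tw)=A(\nu)$, it follows that $A\ge0$ on $\mathbb R^N$.

Suppose that $A(\nu)=0$ with $\nu\notin\mathbb Rw$. After adding a multiple of $w$, we can assume that $\nu\geq0$ and that some coordinate of $\nu$ is zero. Let $L$ be the coordinate subspace on which the variables with $\nu_j>0$ vanish. It has some dimension $l>0$.

Choose $j$ with $\nu_j>0$. Near any point of $W-0$, the pair $(W,\eta\operatorname{div}x_j)$ is lc for small $\eta>0$. Hence so is $(\mathbb A^N,\eta\operatorname{div}x_j+\sum\operatorname{div}f_b)$. If that point were in $L$, we would get $A(\nu)\ge\eta\nu_j>0$. So $L\cap W=\{0\}$.

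It follows that at least $l$ of the equations are nonzero on $L$. Increase each zero coordinate of $\nu$ to a small $\eta>0$. This adds $l\eta$ to $\sum\nu_j$. By (b), it adds at least $2\eta$ to the minimum for each of those equations, and the other minima do not decrease. So $A$ becomes negative, a contradiction. ∎

Applying (b) and (c) to the indicator vector of a set of variables gives:

**Lemma 2.4.** *In a Calabi-Yau system, suppose that $k$ of the sets $P_b$ involve only the variables in a nonempty proper subset $I$. Then $|I|\ge2k+1$.*

Finally, we need a bound for determinants.

**Lemma 2.5.** *Suppose that each row of a matrix is a probability vector or the difference of two probability vectors. Then every minor has absolute value at most 1.*

*Proof.* By multilinearity, we can assume that the rows have the form $e_i$ or $e_i-e_j$. Such a matrix is totally unimodular. ∎

## 3. An inequality for Sylvester's sequence

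**Proposition 3.1.** *Let $P_1,\dots,P_c$ be nonempty finite subsets of $\mathbb Z^N_{\ge0}$, and put $h_b(w)=\max_{m\in P_b}\langle m,w\rangle$. Assume that*
$$K(w):=\sum_bh_b(w)-\sum_jw_j>0\quad\text{for all nonzero }w\in\mathbb R^N_{\ge0}.$$
*Then for all $w\ge0$ with $h_1(w)\le1$ and all $\theta>0$,*
$$\sum_j(w_j-\theta)_+-\sum_{b\ne1}(h_b(w)-\theta)_+\le S(\theta).\tag{3.1}$$

*Proof.* We use induction on $N$, the case $N=0$ being clear. The hypothesis is preserved when we project all the sets to fewer coordinates. If $w_j\le\theta$, then replacing $w_j$ by zero does not decrease the left side of (3.1). So, by induction, every counterexample has all $w_j>\theta$.

We first move a counterexample to the optimum of a linear program. For each index $b$, let $\mu_b>0$ be the minimum of the convex function
$$K_b(w)=1+\sum_{b'\ne b}h_{b'}(w)-\sum_jw_j$$
on $\{w\ge0:h_b(w)\le1\}$. The minimum exists because $K_b\ge K$ there. Among the indices $b$ for which the analog of (3.1) fails, choose one with $\mu_b$ least. Call it 1, and write $\mu=\mu_1$. Discard any other set equal to $\{0\}$, and put $\ell=N-c+1$.

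When all $w_j\ge\theta$, the left side of (3.1) equals $1-K_1(w)-\ell\theta$. Start with a counterexample $(w,\theta_0)$, and move $w$ along the segment to any minimizer of $K_1$. The inequality continues to fail as long as all coordinates are at least $\theta_0$. So no coordinate can reach $\theta_0$. Thus every minimizer of $K_1$ is a counterexample at $\theta_0$.

Every minimizer $w$ has $h_b(w)\le1$ for all $b$. Indeed, suppose that $h_b(w)=\lambda>1$. Since $\sum 1/s_i=1$, we have
$$\lambda S(\theta_0/\lambda)-S(\theta_0)\le(\lambda-\theta_0)_+-(1-\theta_0)_+ .$$
It follows that $(w/\lambda,\theta_0/\lambda)$ is a counterexample for the index $b$. But $\mu_b\le K(w)/\lambda<\mu$, contrary to our choice.

Now set $d_1=1$, and consider the polyhedron in the variables $w,d_2,\dots,d_c$ defined by $w\ge0$ and $\langle m,w\rangle\le d_b$ for $m\in P_b$. For small $\eta>0$, choose a vertex which minimizes $\sum d_b-(1-\eta)\sum w_j$. There are finitely many vertices, so this one is also optimal for $\eta=0$. Hence $w$ minimizes $K_1$, all $w_j$ exceed $\theta_0$, and $0<d_b=h_b(w)\le1$ for $b\geq2$.

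By linear programming duality, the vertex is defined by $N+c-1$ independent equations $\langle m,w\rangle=d_b$, with multipliers $q_{b,m}\ge0$ such that
$$\sum_{b,m}q_{b,m}\,m=(1-\eta,\dots,1-\eta),\qquad\sum_mq_{b,m}=1\quad(b\ge2).$$
These vectors $m$ are nonzero, and so each multiplier is less than 1. Thus each $P_b$ with $b\ge2$ contributes at least two equations.

Eliminate $d_2,\dots,d_c$ by subtraction. We obtain a nonsingular $N\times N$ integer system for $w$. It has at least one equation $\langle m-m',w\rangle=0$ for each $b\ge2$. Since $w\neq 0$, it also has at least one equation $\langle m,w\rangle=1$. In particular, $\ell\ge1$.

Let $\Delta$ be the absolute value of its determinant. Multiply column $j$ by $w_j$, and divide each row from $P_b$ by $d_b\le 1$. Lemma 2.5 gives $\Delta\prod w_j\le\prod d_b$. On the other hand, $\mu$ is a positive multiple of $1/\Delta$. So
$$\mu\ge\frac{\prod_jw_j}{\prod_{b\ge2}d_b}.\tag{3.2}$$

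Let $F(\theta)$ be the left side of (3.1) for this $w$, and let $\varepsilon=\min w_j>\theta_0$. Then $F(\theta)=1-\mu-\ell\theta$ for $\theta\le\varepsilon$, and $F\le S$ on $[\varepsilon,\infty)$. Therefore
$$S(\theta_0)+\ell\theta_0<1-\mu\le S(\varepsilon)+\ell\varepsilon .$$
The convex function $S(\theta)+\ell\theta$ attains its minimum $1-1/u_\ell$ at $\theta=1/s_{\ell-1}$. It follows that $\mu<1/u_\ell$ and $\varepsilon>1/s_{\ell-1}$.

Define
$$\Lambda(\tau)=\ell\log\tau+\frac{1-1/u_\ell}{\tau}-\ell-\int_\tau^\infty\frac{S(\theta)}{\theta^2}\,d\theta .$$
This function is nondecreasing, since $\tau^2\Lambda'(\tau)=S(\tau)+\ell\tau-1+1/u_\ell\ge0$. Applying (2.1) to $1/s_0,\dots,1/s_{\ell-1}$ gives $\Lambda(1/s_{\ell-1})=-\log u_\ell$. Applying it to the numbers $w_j$ and $d_b$ gives
$$\log\frac{\prod w_j}{\prod_{b\ge2} d_b}=\ell\log\varepsilon+\frac{1-\mu}\varepsilon-\ell-\int_\varepsilon^\infty\frac{F(\theta)}{\theta^2}\,d\theta>\Lambda(\varepsilon)\ge-\log u_\ell .$$
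By (3.2), we get $\mu>1/u_\ell$, a contradiction. ∎

## 4. Complete intersections of large index

**Theorem 4.1.** *For a Calabi-Yau system of dimension $n\ge3$, the group $\Gamma$ has order at most $2u_n^2$, and each element of $\Gamma$ has order at most $M_n$.*

*Proof.* Write
$$u=u_n,\qquad s=s_{n-1},\qquad\sigma=\frac1{u_{n-1}}=\frac1s+\frac1u .$$
Thus $u=su_{n-1}$ and $u_{n-1}\ge6$. Scale and order the data so that $w_1\le\cdots\le w_N$ and $d_1=\max d_b=1$. Note that $N\ge n+2\ge5$. Let $(a_1,\dots,a_N)$ be the primitive positive integer vector proportional to $w$.

**Step 1: a determinant.** By (d) and Rado's theorem on independent transversals, there is a basis of $w^\perp$ made of differences, with at least one from each $P_b$. Consider the minor of this basis which omits the first column. Its absolute value is $a_1$ times the index in $\mathbb Z^N\cap w^\perp$ of the lattice spanned by the basis. So it is a positive multiple of $a_1|\Gamma|$.

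By Lemma 2.5, this number times $w_2\cdots w_N$ is at most the product of the degrees $d_b$ attached to the rows. Since all $d_b\le1$,
$$a_1|\Gamma|\le V:=\frac{d_2\cdots d_c}{w_2\cdots w_N}.\tag{4.1}$$

**Step 2: the distribution of the weights.** Put
$$F(\theta)=\sum_j(w_j-\theta)_+-\sum_{b\ge2}(d_b-\theta)_+ .$$
For $\theta\ge w_1$, let $w^\theta$ be obtained from $w$ by changing the coordinates $\le\theta$ to zero. It is supported on a proper subset of the variables. On that subset, the hypothesis of Proposition 3.1 holds by (c), since $K(\nu)=A(-\nu)$. Therefore
$$S(\theta)-F(\theta)\ \ge\ \sum_{b\ge2}\Big[(d_b-\theta)_+-(h_b(w^\theta)-\theta)_+\Big]\ \ge0\qquad(\theta\ge w_1).\tag{4.2}$$

For $\theta<1$, the right derivative of $F$ is $p(\theta)-n-2$, where
$$p(\theta)=\#\{j:w_j\le\theta\}-\#\{b:d_b\le\theta\}.$$
Lemma 2.4 gives $p(\theta)\ge2$ for $\theta\ge w_2$, and $p(\theta)\ge3$ for $\theta\ge w_4$. (If all weights are at most $\theta$, then $p(\theta)\geq n+1$.) The lemma also shows that each $P_b$ involves at least three variables. So $d_b\ge w_3+w_1$ for all $b$.

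We separate off the smallest weights, in one of two ways.

*Case A: every $d_b$ is greater than $\min(w_4,1/s)$.* Set aside $w_1$ and $w_2$, and put
$$T=w_1+w_2,\qquad t=w_3,\qquad\kappa=\frac T{2w_2}.$$

*Case B: some degree $d=d_b$ is at most $\min(w_4,1/s)$.* Then $P_b$ involves exactly the first three variables. By Lemma 2.4, all other degrees exceed $w_4$. Set aside $w_1,w_2,w_3$ and $d$, and put
$$T=w_1+w_2+w_3-d,\qquad t=w_4,\qquad\kappa=\frac{Td}{2w_2w_3}.$$

We claim that in both cases
$$\frac1u\le T\le2t,\qquad\kappa\le1,\qquad F\le S_{n-1}\ \text{ on }[t,\infty).\tag{4.3}$$

The function $F(\theta)+n\theta$ is nondecreasing on $[w_2,1]$. It equals $1-T$ at $\theta=w_2$ in Case A, and at $\theta=d$ in Case B. If that point is at most $1/s$, then (4.2) gives $1-T\le S(1/s)+n/s=1-1/u$. Otherwise we are in Case A and $T>1/s$. So $T\ge1/u$.

The bounds $T\le 2t$ and $\kappa\le1$ are clear in Case A. In Case B, the inequality $d\ge w_3+w_1$ gives $T\le w_2$. Also,
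$$\kappa\le\frac{T(w_1+2w_2-T)}{2w_2^2}.$$
This is at most 1, because $w_1\le w_2$ and $(2w_2-T)(w_2-T)\ge0$. Likewise, since $(3w_2-T)(w_2-T)\ge0$,
$$\kappa\le\tfrac34\quad\text{in Case B if }w_1\le T/2.\tag{4.4}$$

For $\theta\ge1/s$, the last part of (4.3) follows from (4.2). If $t<1/s$, then $p\ge3$ on $[t,1/s]$. On that interval, we get $F(\theta)+(n-1)\theta\le S(1/s)+(n-1)/s=1-\sigma$. This proves (4.3).

**Step 3: the order of $\Gamma$.** Define $F_0$ in the same way as $F$, omitting the numbers set aside. Then $F_0=F$ on $[t,\infty)$, and $F_0(\theta)=1-T-n\theta$ for $\theta\le t$.

Let $Q$ be the product of the remaining degrees divided by the product of the remaining weights. Then $V=\kappa\cdot2Q/T$. By (2.1), for $0<\tau\le t$,
$$\log Q=n-n\log\tau-\frac{1-T}\tau+\int_\tau^\infty\frac{F_0(\theta)}{\theta^2}\,d\theta .$$
Let $L(T,\tau)$ denote the right side with $F_0$ replaced by $S_{n-1}$. Then $\log Q\le L(T,t)$. We also have
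$$\frac{\partial L}{\partial\tau}\le\frac{\sigma-T-\tau}{\tau^2},\qquad L(T,\sigma-T)=\log\frac{u_{n-1}}{\sigma-T}\quad(0<T<\sigma).$$
The second formula is (2.1) applied to $1/s_0,\dots,1/s_{n-2},\sigma-T$.

Suppose first that $T>2\sigma/3$. Then $t\ge T/2>\sigma-T$, and so
$$\log(2Q/T)\le L(2\tau,\tau)-\log\tau\qquad\text{for }\tau=T/2 .$$
As a function of $\tau$, the right side has derivative at most $(\sigma-2\tau)/\tau^2$, with equality for $\tau\le\sigma$. Its maximum is therefore at $\tau=\sigma/2$. Since $L(\sigma,\sigma/2)=L(\sigma/2,\sigma/2)+1$, we obtain
$$2Q/T\le4e\,u_{n-1}^3<\tfrac32u^2 .$$

Now suppose that $T\le2\sigma/3$, and put $t_0=\sigma-T$. Then $T/2\le t_0\le1/s$. The inequality $F_0(t)\le S_{n-1}(t)$ forces $t\ge t_0$. On $[t_0,t]$, we have $F_0(\theta)\le1-\sigma-(n-1)\theta\le S_{n-1}(\theta)$. Taking $\tau=t_0$ gives
$$\frac{2Q}T=\frac{2u_{n-1}}{T(\sigma-T)}\,e^{-E},\qquad E=\int_{t_0}^\infty\frac{S_{n-1}(\theta)-F_0(\theta)}{\theta^2}\,d\theta,\tag{4.5}$$
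and the integrand is nonnegative.

Since $1/u\le T\le2\sigma/3\le1/s$, we have $T(\sigma-T)\ge1/(us)$. So
$$V\le2u^2\kappa\, e^{-E}.\tag{4.6}$$
This proves that $|\Gamma|\le V\le 2u^2$ in all cases.

If $2/u\le T\le2\sigma/3$, checking the endpoints gives $T(\sigma-T)\ge5/(3us)$. Then again $V<\frac32u^2$.

**Step 4: the orders of elements.** We use induction on $c$. Suppose that $\Gamma$ has an element of order greater than $M_n=2u^2(1-\frac1{2u})$. Then $|\Gamma|>\frac32u^2$. By Steps 1 and 3, formulas (4.5) and (4.6) apply, and
$$a_1=1,\qquad T<2/u,\qquad\kappa>3/4 .$$

*Case B.* By (4.4), we have $w_1>T/2\ge1/(2u)$. Let $P_b$ be the set of degree $d\le1/s$.

Suppose that $P_b$ has two independent differences. In Step 1, we can arrange that the basis contains two of them, at the cost of removing at most one difference of another set. Every other set involves a variable of weight at least $w_4\ge d$, and so it has degree at least $d+w_1$. This improves (4.1) to
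$$|\Gamma|\le\frac d{d+w_1}V\le\frac{2u^2}{1+s/(2u)}<M_n ,$$
a contradiction.

So $P_b$ lies on a segment, with endpoints $m,m'\in P_b$. Apply (c) to the nonnegative vectors supported on the first three variables. It shows that some convex combination $\lambda m+(1-\lambda)m'$ has all three coordinates less than 1. Hence $m$ and $m'$ have disjoint supports. We can assume that $m'$ is a pure power, with exponent $k\ge2$. Then $\lambda>1/2$, and so the entries of $m$ are at most 1. After renaming the three variables, $P_b$ consists of the exponents of $x_1x_2$ and $x_3^k$.

Substitute $x_1=y^k$, $x_2=z^k$, $x_3=yz$ in the other sets, and delete $P_b$. The resulting map $\mathbb Z^N\to\mathbb Z^{N-1}$ has finite cokernel, and its kernel is $\mathbb Z(m-m')$. The new function $A$ is the restriction of the old one, since
$$(k+1)(\nu_y+\nu_z)-k(\nu_y+\nu_z)=\nu_y+\nu_z .$$
Property (d) for a collection of the new sets follows from (d) for the old sets together with $P_b$. So we have a Calabi-Yau system of dimension $n$ with $c-1$ sets, and $\Gamma$ embeds in its group. This contradicts the inductive hypothesis.

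*Case A.* The conditions $a_1=1$ and $\kappa>3/4$ force $a_2=1$. Put $\varepsilon=w_1=w_2=T/2$. All weights are multiples of $\varepsilon$, the number $1/\varepsilon$ is an integer, and
$$\frac1{2u}\le\varepsilon<\frac1u .$$

First let $c=1$. If $P_1$ consists of pure powers $x_j^{k_j}$, then $\Gamma$ embeds in $\bigoplus\mathbb Z/k_j$. So $\Gamma$ is killed by $1/\varepsilon\le2u$, a contradiction.

Otherwise, choose a basis of $\mathbb R^N$ from $P_1$ which includes a monomial that is not a pure power. Its determinant is a nonzero multiple of $|\Gamma|/\varepsilon$. Multiplying column $j$ by $w_j$ gives a stochastic matrix $B$ with entries in $\varepsilon\mathbb Z$, and $|\Gamma|\le|\det B|\,V$.

In a row of $B$ which is not a coordinate vector, all entries are at most $1-\varepsilon$, and so is the squared length. It follows that $|\det B|\le1-\varepsilon$. (Expand the determinant if there is one such row, and use Hadamard's inequality if there are more.) Thus $|\Gamma|\le2u^2(1-\varepsilon)\le M_n$, a contradiction.

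Finally, let $c\ge2$, and let $d=d_b$ be the least of $d_2,\dots,d_c$. We will show that $E\ge\frac65\varepsilon$. By (b), each monomial of $P_b$ contains a variable of weight at most $d/2$. So $h_b(w^\theta)\le d-\varepsilon$ for $\theta\ge d/2$, and (4.2) gives
$$S-F\ge\varepsilon\quad\text{on }[d/2,\,d-\varepsilon].\tag{4.7}$$

Suppose that $d\le2/s$. Then this interval contains $\theta=\min(1/s,d-\varepsilon)$. Since $d-\varepsilon\ge w_3\ge t_0$, we have $\theta\ge t_0\ge\sigma/3>1/u$. So $S(\theta)=1-1/u-n\theta$, while $F(\theta)\ge1-T-n\theta$. Now (4.7) gives $\varepsilon\ge1/u$, which is false.

Hence $d>2/s$, and $\varepsilon/d<s/(2u)\le1/12$. On $[1/s,\infty)$, we have $S_{n-1}-F_0=S-F$. So the interval in (4.7) contributes at least
$$\varepsilon\Big(\frac2d-\frac1{d-\varepsilon}\Big)\ge\frac{10\,\varepsilon}{11\,d}$$
to $E$. That suffices if $d\le2/3$.

If $d>2/3$, then $S$ is linear and $F$ is convex on $[1/3,d/2]$. So $S-F$ is concave and nonnegative there, and it is at least $\varepsilon$ at the right endpoint. This interval contributes at least $\frac\varepsilon2(\frac d2-\frac13)\frac4{d^2}$. Since $2/3<d\le1$, the total is at least
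$$\varepsilon\Big(\frac{21}{11d}-\frac2{3d^2}\Big)\ge\frac65\varepsilon .$$

By (4.6), we conclude that $|\Gamma|\le2u^2e^{-3/(5u)}<M_n$. This is the final contradiction. ∎

**Corollary 4.2.** *Theorems 1.2 and 1.4 hold.*

*Proof.* For $n\le2$, the index bound is [ETW, Proposition 3.5]. Let $n\ge3$. The image of $G$ in $GL(\mathbb C\omega)$ is cyclic, so we can replace $G$ by a cyclic subgroup without changing the index. By Lemma 2.3, the index divides the order of an element of $\Gamma$. Likewise, an abelian group acts on $\operatorname{Proj}R$ through a group of order at most $|\Gamma|$. So both bounds follow from Theorem 4.1.

For sharpness, let $u=u_n$. By [ETW, Propositions 3.6 and 3.7], the hypersurface
$$x_0^2+x_1^3+\cdots+x_{n-1}^{s_{n-1}}+x_n^{2u-1}x_{n+1}+x_{n+1}^{2u}=0$$
has a quotient of index $M_n$. The Fermat hypersurface with the same weights has a faithful action of a diagonal group of order $u(2u)^2/(2u)=2u^2$. ∎

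**Remark 4.3.** The proof needs the equality $\sum w_j=\sum d_b$ for the same equations that enter the determinant in Step 1. We have no substitute for this when the section ring is only Gorenstein.

## 5. Calabi-Yau manifolds of Picard number 1

Let $Y$ be a simply connected smooth projective $n$-fold with $K_Y$ trivial and $\operatorname{Pic}(Y)=\mathbb ZH$, where $H$ is ample. Put $d=H^n$. The Beauville-Bogomolov decomposition of $Y$ has only one factor, and so $\Omega_Y$ is stable of slope zero. The group $\operatorname{Aut}(Y)$ is finite. In this section, $C$ denotes an absolute constant, which may increase from line to line.

**Theorem 5.1.** *If an automorphism of $Y$ acts on $H^0(Y,K_Y)$ with order $r$, then $r\le n^{Cn}$. For each $n\geq3$, there is an example with $r=(n+1)^{n+1}$.*

We begin with a bound that depends on the degree. Here $\varphi$ is Euler's function.

**Lemma 5.2.** *We have $\varphi(r)\le n^{Cn}d$.*

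*Proof.* By the Angehrn-Siu theorem and Castelnuovo-Mumford regularity, $A=mH$ is very ample for some $m\le n^C$ [Laz, sections 1.8 and 10.4]. The primitive part of $H^n(Y,\mathbb Q)$ is preserved by the automorphism, and it contains the volume form after complexification. So its dimension is at least $\varphi(r)$.

By Lefschetz theory, this dimension is at most the number of singular members of a Lefschetz pencil in $|A|$. That number is the top Chern number of the jet bundle $J^1A$. This bundle is globally generated, and so
$$c_n(J^1A)\le c_1(J^1A)^n=(n+1)^nm^nd.\qquad∎$$

Fix a cyclic subgroup $G\subset\operatorname{Aut}(Y)$ of order $r$, and linearize $H$. We consider two polarized varieties $(M,L)$ with an action of $G$. One is $(Y,H)$. The other is $(Y\times Y,H\boxtimes H)$, with the diagonal action.

In either case, put $N=\dim M$ and $V_k=H^0(M,L^k)^G$, with $k$ divisible by $r$. Let $x\in M$ be a very general point. Define $\gamma(M)$ as the supremum of $\operatorname{ord}_x(f)/k$ over all $k$ and all nonzero $f\in V_k$. Let $\epsilon(M)$ be the Seshadri constant, at the image of $x$, of the $\mathbb Q$-line bundle on $M/G$ given by $L$. We have the standard inequalities
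$$\epsilon(M)\le(L^N/r)^{1/N}\le\gamma(M).\tag{5.1}$$

To get a reverse inequality, we use the following theorem of Kempf and Ramanan-Ramanathan [Kem, RR]. Let $E$ be a vector bundle on $M$ with trivial determinant, $B$ a line bundle, and $\tau$ a nonzero section of $E^{\otimes m}\otimes B$. Choose a basis of the geometric generic fiber of $E$, and give it a nonzero vector $\lambda$ of integer weights with sum zero. Let $\mu(\lambda)$ be the least weight of a monomial in $\tau$.

If some $\mu(\lambda)$ is positive, then $\mu(\lambda)/\|\lambda\|$ is maximized by a unique weighted filtration, up to scaling the weights. It comes from saturated subsheaves $0=E_0\subset\cdots\subset E_l=E$, with weights $\lambda_1>\cdots>\lambda_l$, and it satisfies
$$\deg B+\frac{\mu(\lambda)}{\|\lambda\|^2}\sum_i\lambda_i\deg(E_i/E_{i-1})\ge0.\tag{5.2}$$

**Lemma 5.3.** *In both cases, $\gamma(M)\le4N^2(\epsilon(M)+N)$.*

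*Proof.* Let $v=\dim V_k$. Filter $V_k\otimes\mathcal O_M$ by the kernels of the maps to the jet bundles of $L^k$. The $j$th graded piece embeds in $\operatorname{Sym}^j\Omega_M\otimes L^k$. The product of the top exterior powers of these embeddings is a nonzero section
$$\tau\in H^0(M,\Omega_M^{\otimes m}\otimes L^{kv}).$$
Here $m$ is the sum of the orders at $x$ of a basis of $V_k$ adapted to the filtration. For $M=Y\times Y$, switching the factors preserves $\tau$ up to a scalar.

Let $\epsilon'>\epsilon(M)$. On $M/G$, choose a curve through the image of $x$ whose degree is less than $\epsilon'$ times its multiplicity there. Let $\xi\in T_xM$ be a nonzero vector in its tangent cone.

We now differentiate in families, as in [EKL]. A section $f\in V_k$ of order $j$ at $x$ extends to a local holomorphic family $f_t\in V_k$ with $\operatorname{ord}_tf_t\ge j$. Let $P$ be the leading form of $f$. The section $\partial_t^\alpha f_t|_{t=x}$ has order at least $j-|\alpha|$ at $x$, and its term of that degree is $\pm\partial^\alpha P$. If $j-|\alpha|\ge\epsilon'k$, this section vanishes on the curve, and so $\partial^\alpha P(\xi)=0$.

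Take cotangent coordinates $y_1,\dots,y_N$ whose first $N-1$ members vanish on $\xi$. We have shown that every leading form has degree at most $\epsilon'k$ in $y_N$. So the weights $(1,\dots,1,1-N)$ satisfy
$$\mu(\lambda)\ge m-N\epsilon'kv,\qquad\|\lambda\|\le N .$$
Since $x$ is very general, such a basis also exists at the geometric generic point.

Suppose that $m>N\epsilon'kv$, and consider the optimal filtration. We claim that $\deg E_i\le-L^N$ for $0<i<l$. For $M=Y$, this follows from stability and $\operatorname{Pic}(Y)=\mathbb ZH$.

For $M=Y\times Y$, uniqueness makes $E_i$ invariant under switching the factors. So $\det E_i$ is a power of $L$. Its degree is at most zero by semistability. The only proper nonzero saturated subsheaves of degree zero are the two summands of $\Omega_{Y\times Y}$, and neither is invariant. This proves the claim.

It follows that
$$\sum_i\lambda_i\deg(E_i/E_{i-1})\le-(\lambda_1-\lambda_l)L^N\le-\frac{\|\lambda\|}{\sqrt N}L^N .$$
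By (5.2), the maximum of $\mu(\lambda)/\|\lambda\|$ is at most $\sqrt N\,kv$. Letting $\epsilon'$ tend to $\epsilon(M)$, we obtain in every case
$$\frac m{kv}\le N(\epsilon(M)+N).\tag{5.3}$$

Finally, let $f\in V_k$ have order $j$ at $x$. As $q\to\infty$, the subspace $f^qV_{(N-1)kq}$ fills a proportion of $V_{Nkq}$ tending to $(1-1/N)^N\ge1/4$. Applying (5.3) to $V_{Nkq}$ gives $j/(4Nk)\le N(\epsilon(M)+N)$. ∎

Put $a=(d/r)^{1/n}$.

**Lemma 5.4.** *Uniformly in $i$, as $k\to\infty$,*
$$\dim H^0(Y,\operatorname{Sym}^i\Omega_Y\otimes H^k)^G\le\operatorname{rank}(\operatorname{Sym}^i\Omega_Y)\Big(\frac{(ak)^n}{n!}+O(k^{n-1})\Big).$$

*Proof.* By Flenner's restriction theorem [HL, Theorem 7.1.1], $\Omega_Y$ is semistable on a general complete intersection curve of divisors in $|qH|$, for some $q$. So every $E=\operatorname{Sym}^i\Omega_Y$ is semistable of degree zero on that curve. In particular, negative twists of $E$ have no sections on any member of a general complete intersection flag.

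Filter the sections by their orders along the flag. This gives
$$h^0(E\otimes H^k)\le\operatorname{rank}E\sum_{\alpha\in\mathbb Z_{\geq0}^{n-1},\ q|\alpha|\le k}\big((k-q|\alpha|)q^{n-1}d+1\big)=\operatorname{rank}E\Big(\frac{dk^n}{n!}+O(k^{n-1})\Big).$$

Choose $k_0$ such that every character of $G$ occurs in $H^0(Y,H^{k_0})$. Multiplying by one eigenvector for each character embeds the direct sum of $r$ copies of $H^0(E\otimes H^k)^G$ into $H^0(E\otimes H^{k+k_0})$. The lemma follows. ∎

**Lemma 5.5.** *For every rational number $\rho$ with $0<\rho<\epsilon(Y\times Y)$, we have*
$$\frac{\rho^2}{32a}\le\rho+\gamma(Y).$$

*Proof.* Take $M=Y\times Y$, with $k$ large and divisible. Then $V_k$ surjects onto the jets of order less than $\rho k$ at $x$. The space of those jets has dimension
$$v\ge\frac{(\rho k)^{2n}}{(2n)!}\ge\frac{(\rho^2k^2/4)^n}{n!^2}.$$
Because $G$ is abelian, $V_k$ has a basis of eigenvectors for $G\times G$. Choose $v$ of them whose jets at $x$ are independent, and let $U$ be their span. Since $K_M$ is trivial, the determinant of their jets is a nonzero section $\delta$ of $L^{kv}$. It is an eigenvector for $G\times G$.

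Put $\beta=\rho^2/(16a)$. The leading term of an element of $V_k$ with order $i$ along the diagonal lies in $H^0(Y,\operatorname{Sym}^i\Omega_Y\otimes H^{2k})^G$. By Lemma 5.4, vanishing to order $\beta k$ along the diagonal imposes at most
$$(1+o(1))\frac{(\beta k)^n(2ak)^n}{n!^2}\le(2^{-n}+o(1))\,v$$
conditions. So $U$ has a basis at least half of which vanishes to that order. Computing the determinant in this basis shows that $\delta$ has order at least $kv(\beta/2-\rho)$ along the diagonal.

Restrict $\delta$ to $Y\times\{p\}$ for a very general point $p$. We get a nonzero $G$-eigenvector in $H^0(Y,H^{kv})$ with at least that order at $p$. Its $r$th power is invariant. Hence $\beta/2-\rho\le\gamma(Y)$. ∎

*Proof of Theorem 5.1.* Put $y=d^{1/n}$ and $z=\sqrt{ay}$. By (5.1) and Lemma 5.3,
$$\gamma(Y)\le4n^2(a+n),\qquad\epsilon(Y\times Y)\ge\frac z{16n^2}-2n .$$
If $z\le64n^3$, then $y\le n^C/a$. Otherwise, we can let $\rho$ tend to $z/(32n^2)$ in Lemma 5.5. This gives
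$$\frac y{2^{15}n^4}\le\sqrt{ay}+4n^2(a+n),$$
and so $y\le n^C\max(1,a)$. In either case,
$$r^{1/n}=y/a\le n^C\max(1,a^{-2}).$$
By Lemma 5.2,
$$a^{-n}=r/d\le n^{Cn}\,r/\varphi(r)\le n^{Cn}(1+\log_2r).$$
Thus $r\le n^{Cn}(1+\log_2r)^2$, and hence $r\le n^{Cn}$.

For the example, let $n\ge3$ and take the smooth hypersurface
$$x_0^{n+2}+x_0x_1^{n+1}+x_1x_2^{n+1}+\cdots+x_nx_{n+1}^{n+1}=0$$
in $\mathbb P^{n+1}$. Let $\zeta$ be a primitive root of unity of order $(n+1)^{n+1}$, and multiply $x_i$ by $\zeta^{e_i}$, where $e_i=(-n-1)^{n+1-i}$. This fixes the equation. It multiplies the volume form by $\zeta^{\sum e_i}$, and $\sum e_i\equiv1\pmod{n+1}$. So $r=(n+1)^{n+1}$. ∎
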